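\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{^{\top}}

\title{Symmetric Bush-type Hadamard matrices in every even square class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muzychuk and Xiang constructed symmetric Bush-type Hadamard matrices of order $4m^4$. We construct them in order $(htm^2)^2$, where $t$ and $m$ are arbitrary positive integers and $h\ge h_0(t)$ is the order of any Hadamard matrix. Here $h_0(1)=2$, and the case $h=2$, $t=1$ is their theorem. In particular, for every even $a$ there are symmetric Bush-type Hadamard matrices of order $4a^2m^4$ for almost all $m$.
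\end{abstract}
\maketitle

\section{Introduction}

A Hadamard matrix of order $4n^2$ is of \emph{Bush type} if it is partitioned into $2n\times 2n$ blocks so that the diagonal blocks are all-one matrices and the other blocks have all row and column sums zero. Let $\B$ be the set of $n$ for which a \emph{symmetric} Bush-type Hadamard matrix of order $4n^2$ exists. Equivalently \cite[Lemma~1.1]{MX}, $n\in\B$ if there is a strongly regular graph with parameters $(4n^2,2n^2-n,n^2-n,n^2-n)$ whose vertices are partitioned into $2n$ cocliques of size $2n$. These matrices were introduced by Bush \cite{Bu}. Kharaghani \cite{Kh00} conjectured that Bush-type matrices, not necessarily symmetric, exist for all $n$.

\subsection*{Previous results}
Call $h$ a \emph{Hadamard order} if a Hadamard matrix of order $h$ exists. To our knowledge, every known element of $\B$ comes from the following facts; see also the summary in \cite[\S3.2]{CS}.
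\begin{enumerate}
\item[(K1)] If $2n$ is a Hadamard order, then $n\in\B$ (Kharaghani \cite{Kh85}; see also Goethals and Seidel \cite{GS}).
\item[(K2)] If $m$ is odd, then $m^2\in\B$ (Muzychuk and Xiang \cite{MX}; the case $m=3$ is in \cite{JKT2}).
\item[(K3)] If $n,n'\in\B$, then $2nn'\in\B$, by the Kronecker product.
\end{enumerate}
Without symmetry, $n=3$ and $n=5$ are also known \cite{Ja,JKT1}.

Thus for $n\equiv2\pmod4$, apart from $n=2m^2$, one needed a Hadamard matrix of order $2n\equiv4\pmod 8$. Hadamard matrices are now known for all multiples of $4$ below $2396$ \cite{EKLO}. However, the known ways of multiplying a Hadamard order by an odd number $t$ require special ingredients, such as $T$-matrices of order $t$ \cite{EKLO}. The asymptotic theorems of Seberry \cite{Se} and Craigen \cite{Cr}, and the recent improvements reported in \cite[\S5]{DKKOS}, apply to every odd $t$. They give orders $2^ct$ in which the bound on $c$ grows with $t$.

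\subsection*{New results}

\begin{thm}\label{main}
For every positive integer $t$ there is a number $h_0(t)$, with $h_0(1)=2$, such that the following holds. If $h\ge h_0(t)$ is a Hadamard order and $m$ is any positive integer, then there is a symmetric Bush-type Hadamard matrix of order $(htm^2)^2$. That is, $\frac12htm^2\in\B$.
\end{thm}

Nothing is assumed about $t$ or about the structure of the Hadamard matrix of order $h$. The case $t=1$ already contains (K1) and (K2). It gives $\frac12hm^2\in\B$, where (K1)--(K3) give only $hm^2\in\B$. Taking Paley matrices gives $\frac12t(q+1)\in\B$ for every $t$ and all sufficiently large prime powers $q\equiv3\pmod4$. The next corollary extends (K2) from the squares to every even multiple of the squares.

\begin{cor}\label{cor}
Let $a$ be any even positive integer. A symmetric Bush-type Hadamard matrix of order $4a^2m^4$ exists
\begin{enumerate}
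\item[(i)] for all $m$, if $2a$ is a Hadamard order, and in particular if $a<1198$;
\item[(ii)] for all $m$ divisible by a square that is sufficiently large in terms of $a$;
\item[(iii)] for all $m$ outside a set of natural density zero.
\end{enumerate}
\end{cor}

For example, (ii) shows that $2t\cdot9^j\in\B$ for every odd $t$ and all large $j$. The matrices have order $16\cdot81^jt^2$, so the power of $2$ is fixed at $16$, whatever $t$ is.

We note two limitations. Theorem~\ref{main} gives no new \emph{odd} $n$: its new cases have $n$ even, and they would follow from the Hadamard conjecture through (K1). Also, for general $t$ our proof gives a very large $h_0(t)$, which we do not estimate.

\subsection*{Method}
We partition the all-one matrix into the supports of $k$ symmetric weighing matrices of weight $t^2$. Section~\ref{sec:split} turns such a partition into a Hadamard matrix, and Section~\ref{sec:square} multiplies $t$ by a square without changing $k$. The main step is Theorem~\ref{large}: the partition exists for every odd $t$ and all large even $k$. We construct it once with $k$ a power of $2$ and once with $k\equiv2\pmod4$ (Section~\ref{sec:seeds}), and then combine the two using theorems of Wilson (Section~\ref{sec:large}). The proof does not use (K2).

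\section{Splittings}\label{sec:split}

We write $J$ for an all-one matrix and $|A|$ for the entrywise absolute value of a matrix $A$. A \emph{weighing matrix of weight $w$} is a square $(0,\pm1)$-matrix $W$ with $WW\T=wI$.

A \emph{$k$-splitting of weight $w$} is a family of $k$ weighing matrices $W_j$ of weight $w$ and order $kw$ such that $\sum_j|W_j|=J$.

A \emph{Bush $(k,t)$-splitting} is a $k$-splitting of weight $t^2$ by symmetric matrices, together with a partition of the index set into \emph{cells} of size $t$, such that for each cell $C$ some $W_j$ equals $1$ throughout $C\times C$. The index $j$ may depend on $C$.

The following proposition uses the rank-one blocks of Kharaghani \cite{Kh85}.

\begin{prop}\label{toHad}
If $h\ge2$ is a Hadamard order and a Bush $(h,t)$-splitting exists, then there is a symmetric Bush-type Hadamard matrix of order $(ht)^2$.
\end{prop}

\begin{proof}
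Let $r_1,\dots,r_h$ be the rows of a Hadamard matrix, and put
\[
H=\sum_{j=1}^h W_j\otimes r_j\T r_j .
\]
This is a symmetric $\pm1$-matrix of order $h^2t^2$. Since $r_ir_j\T=h\delta_{ij}$ and $\sum_jr_j\T r_j=hI$, we have $H^2=h^2t^2I$.

The sets $C\times\{1,\dots,h\}$, with $C$ a cell, partition the index set into $ht$ parts of size $ht$. On each part $H$ restricts to some $J_t\otimes r_j\T r_j$, which is $\sigma\T\sigma$ for a $\pm1$ row vector $\sigma$. After conjugating $H$ by a diagonal $\pm1$-matrix, all these diagonal blocks equal $J$.

Let $c$ be the characteristic vector of a part. Then $\|Hc\|^2=(ht)^3$. The $ht$ coordinates of $Hc$ in that part equal $ht$ and account for the whole norm, so all other coordinates vanish. Hence the off-diagonal blocks have zero row sums, and by symmetry zero column sums.
\end{proof}

For $c\in\Z_d$ let $P_c$ be the permutation matrix with $P_c(x,y)=1$ exactly when $x+y=c$. These $d$ matrices are symmetric and sum to $J_d$.

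\begin{lemma}\label{multiple}
If a $k$-splitting of weight $w$ exists, then so does a $dk$-splitting of weight $w$ for every $d\ge1$. If a Bush $(k,t)$-splitting exists, then so does a Bush $(dk,t)$-splitting. A Bush $(k,1)$-splitting exists for every $k$.
\end{lemma}

\begin{proof}
Use the matrices $W_j\otimes P_c$ and, in the Bush case, the cells $C\times\{x\}$, noting that $P_{2x}(x,x)=1$. For the last claim, start from the $1\times1$ matrix $(1)$.
\end{proof}

\section{Multiplying by a square}\label{sec:square}

The next lemma is a matrix form of the spread and type Q sets of Wilson and Xiang \cite{WX} and Chen \cite{Ch}, on which \cite{MX} is based. We give a short direct proof, using two of the well-known $\pm1$ eigenvectors of the Paley conference matrix of order $p^2+1$.

\begin{lemma}\label{XY}
Let $p$ be an odd prime. There are commuting symmetric $(0,\pm1)$-matrices $X_1,X_2,Y_1,Y_2$ of order $p^4$ such that
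\begin{enumerate}
\item[(a)] $X_iY_i=0$ and $X_i^2+Y_i^2=p^4I$ for $i=1,2$;
\item[(b)] $|X_1|+|Y_2|=|X_2|+|Y_1|=J$;
\item[(c)] for each $i$, the index set has a partition into sets $D$ of size $p^2$ such that $X_i=1$ throughout $D\times D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\F_{p^2}$. Let $\chi$ be its quadratic character, with $\chi(0)=0$, and let $\psi$ be a nontrivial additive character. Then $\chi=1$ on $\F_p^*$, and the Gauss sum $G=\sum_x\chi(x)\psi(x)$ equals $\pm p$. For a function $f$ on $F^2$ put
\[
\hat f(v)=\sum_{u\in F^2}f(u)\,\psi(\det(v,u)).
\]
The matrices $[f]=(f(u-v))_{u,v}$ are simultaneously diagonalisable, with eigenvalues $\hat f(v)$. The matrix $[f]$ is symmetric when $f$ is even.

Call $f$ \emph{homogeneous} if $f(\lambda u)=\chi(\lambda)f(u)$ for all $\lambda\in F$. Such an $f$ is even and vanishes at $0$. Summing over each line through $0$ shows that $\hat f$ is homogeneous too, and that
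\begin{equation}\label{FT}
\hat f(1,z)=G\Big(f(0,1)+\sum_{z'\in F}\chi(z'-z)f(1,z')\Big),\qquad
\hat f(0,1)=G\sum_{z'\in F}f(1,z').
\end{equation}

Fix a nonsquare $\nu\in F$, so that $F=\F_p\oplus\F_p\nu$. Fix $s:\F_p\to\{\pm1\}$ with $\sum_xs(x)=1$. Define homogeneous functions $e_+$ and $e_-$ by
\[
e_+(1,x+y\nu)=s(y),\qquad e_-(1,x+y\nu)=s(x),\qquad e_\pm(0,1)=\pm1\qquad(x,y\in\F_p).
\]
Since $\chi$ is invariant under $\F_p^*$ and sums to zero over $F$,
\[
\sum_{x\in\F_p}\chi(x+y\nu)=p\delta_{y,0}-1,\qquad
\sum_{y\in\F_p}\chi(x+y\nu)=1-p\delta_{x,0}.
\]
Substitution in \eqref{FT} gives $\hat e_+=Gp\,e_+$ and $\hat e_-=-Gp\,e_-$.

Put $g_1=(e_++e_-)/2$ and $g_2=(e_+-e_-)/2$. These functions take values $0,\pm1$, and
\[
\hat g_1=Gp\,g_2,\qquad \hat g_2=Gp\,g_1 .
\]
The $p^2+1$ lines through $0$ fall into two classes $\mathcal L_1,\mathcal L_2$ such that the support of $g_i$ is the union of the lines of $\mathcal L_i$ with $0$ removed. By Parseval's identity the two supports have the same size. So each class has $(p^2+1)/2$ lines, which is an odd number.

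Choose signs $\varepsilon_L$ with $\sum_{L\in\mathcal L_i}\varepsilon_L=1$ for each $i$, and put $f_i=\sum_{L\in\mathcal L_i}\varepsilon_L\mathbf 1_L$. Then $f_i(0)=1$, the function $f_i$ is even and takes values $0,\pm1$, and
\[
|f_1|+|g_2|=|f_2|+|g_1|=1\quad\text{on } F^2 .
\]
Moreover $\hat f_i=p^2f_i$, since $\widehat{\mathbf 1_L}=p^2\mathbf 1_L$. Hence $\hat f_i\hat g_i=0$ and $\hat f_i^2+\hat g_i^2=p^4$. So $X_i=[f_i]$ and $Y_i=[g_i]$ satisfy (a) and (b). For (c), take the cosets of a line $L\in\mathcal L_i$ with $\varepsilon_L=1$.
\end{proof}

The next step is a version of Turyn's composition \cite{Tu} that needs no group structure in the first factor.

\begin{prop}\label{square}
Let $k$ be even. If a Bush $(k,t)$-splitting exists, then a Bush $(k,tm^2)$-splitting exists for every odd $m$.
\end{prop}

\begin{proof}
By induction we may assume that $m=p$ is prime. Divide the $k$ matrices into pairs, and replace each pair $U,V$ by
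\[
U'=U\otimes X_1+V\otimes Y_1,\qquad V'=U\otimes Y_2+V\otimes X_2 .
\]
These are symmetric $(0,\pm1)$-matrices, because $U$ and $V$ have disjoint supports. By Lemma~\ref{XY}(a), $U'^2=V'^2=t^2p^4I$. By (b), $|U'|+|V'|=(|U|+|V|)\otimes J$. So we have a $k$-splitting of weight $(tp^2)^2$.

Let $C$ be an old cell. If $U=1$ on $C\times C$, take as new cells the sets $C\times D$ with $D$ as in (c) for $X_1$. The restriction of $U'$ to each of them is all-one. If instead $V=1$ on $C\times C$, use $X_2$ and $V'$.
\end{proof}

\section{Two initial splittings}\label{sec:seeds}

In this section and the next, $t>1$ is odd and $w=t^2$.

\subsection{A power of two}
We first partition a complete bipartite graph into spanning unions of $t$-dimensional cubes. Each cube carries the standard Clifford signing, as used for example in \cite{Hu}.

\begin{lemma}\label{cubes}
There is a $k$-splitting of weight $t$ with $k$ a power of $2$.
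\end{lemma}

\begin{proof}
Let $E$ be an elementary abelian $2$-group containing distinct elements $e_0,\dots,e_{t-1}$, and let $R=\F_2[E]$ be its group algebra. Let $R_0$ and $R_1$ consist of the sums of an even and an odd number of group elements, respectively. Both have size $k=2^{|E|-1}$. Every $s\in R_1$ satisfies $s^2=1$. Let $\tau:R\to\F_2$ give the coefficient of the identity.

Fix $s\in R_1$. For $u\in R$ write $u_i=\tau(use_i)$. Since $\tau(se_i\cdot se_j)=\delta_{ij}$, adding $se_i$ to $u$ changes $u_i$ and no other $u_j$. For $0\le i<t$ define a signed permutation matrix $\Gamma_i$, indexed by $R\times\Z_t$, by its action on basis vectors:
\[
\Gamma_i:\ (u,x)\longmapsto(-1)^{u_0+\dots+u_{i-1}}\,\big(u+se_i,\ x+(-1)^{u_i}i\big).
\]
Then $\Gamma_i^2=I$, so $\Gamma_i$ is symmetric. For $i<j$ the underlying permutations of $\Gamma_i$ and $\Gamma_j$ commute. Applying $\Gamma_i$ reverses the sign factor of $\Gamma_j$, while applying $\Gamma_j$ does not affect that of $\Gamma_i$. Hence $\Gamma_i\Gamma_j=-\Gamma_j\Gamma_i$.

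It follows that $\sum_i\Gamma_i$ is a symmetric $(0,\pm1)$-matrix with square $tI$. It interchanges $R_0\times\Z_t$ and $R_1\times\Z_t$. So its block $B_s$ with rows $R_0\times\Z_t$ and columns $R_1\times\Z_t$ is a weighing matrix of weight $t$.

Now consider a position $((u,x),(u',x'))$ and put $g=u+u'\in R_1$. The term $\Gamma_i$ of $B_s$ is nonzero there exactly when
\[
se_i=g\qquad\text{and}\qquad x'-x=(-1)^{\tau(ug)}i\ \text{ in }\Z_t .
\]
The second equation determines $i$, and the first then determines $s$. Thus $\sum_{s\in R_1}|B_s|=J$.
\end{proof}

\begin{lemma}\label{symm}
Let $K$ be a weighing matrix with rows and columns indexed by $Z$, such that $K$ and $K\T$ have disjoint supports. Let $d\ge\max(2,|Z|)$ be a power of $2$. Then $(|K|+|K\T|)\otimes J_d$ is the sum of the absolute values of $2d$ symmetric weighing matrices of the same weight as $K$.
\end{lemma}

\begin{proof}
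Choose distinct $\lambda_z\in\F_d$ for $z\in Z$. For $\xi,\zeta\in\F_d$ let
\[
Z_{\xi,\zeta}=\{(z,\xi+\lambda_z\zeta):z\in Z\},
\]
which we identify with $Z$. For fixed $\zeta$ these sets partition $Z\times\F_d$. Write $\F_d$ as a disjoint union $T_0\cup T_1$ with $T_1=T_0+1$.

For $\zeta\in\F_d$ and $\epsilon\in\{0,1\}$ form a matrix as follows. For each $\xi\in T_\epsilon$ place $K$ in rows $Z_{\xi,\zeta}$ and columns $Z_{\xi+1,\zeta}$, and place $K\T$ in the transposed position. This gives $2d$ symmetric weighing matrices.

If $K(z,z')\ne0$, then $z\ne z'$. So for all $x,x'\in\F_d$ the equations $x=\xi+\lambda_z\zeta$ and $x'=\xi+1+\lambda_{z'}\zeta$ have a unique solution $(\xi,\zeta)$. Hence the copies of $K$ cover the support of $|K|\otimes J_d$ exactly once. Their transposes do the same for $|K\T|\otimes J_d$.
\end{proof}

\begin{prop}\label{seed1}
There is a Bush $(k_1,t)$-splitting with $k_1$ a power of $2$.
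\end{prop}

\begin{proof}
Let $(B_s)$ be the $k$-splitting of Lemma~\ref{cubes}, with row set $X$ and column set $Y$. We use the transposed tensor square, in the spirit of \cite{GS}. On $Z=X\times Y$ define
\[
K_{rs}\big((x,y),(x',y')\big)=B_r(x,y')\,B_s(x',y).
\]
Up to a permutation of columns, $K_{rs}$ is $B_r\otimes B_s\T$. These $k^2$ matrices form a splitting of weight $t^2$, and $K_{rs}\T=K_{sr}$.

The sets $C_{x,s}=\{(x,y):B_s(x,y)\ne0\}$ have size $t$ and partition $Z$. On $C_{x,s}\times C_{x,s}$ the entries of $K_{ss}$ are $B_s(x,y)B_s(x,y')$. Conjugate all the $K_{rs}$ by the diagonal $\pm1$-matrix whose entry at $(x,y)$ is $\sum_sB_s(x,y)$. Then $K_{ss}=1$ on $C_{x,s}\times C_{x,s}$.

Let $d\ge|Z|$ be a power of $2$, and identify $\Z_d$ and $\F_d$ as sets. Replace each $K_{ss}$ by the $d$ matrices $K_{ss}\otimes P_c$. Replace each pair $\{K_{rs},K_{sr}\}$ with $r\ne s$ by the $2d$ matrices of Lemma~\ref{symm}. With the cells $C_{x,s}\times\{z\}$, $z\in\Z_d$, this is a Bush $(k^2d,t)$-splitting.
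\end{proof}

\subsection{Twice an odd number}
The next construction adapts Wilson's device for reducing the index of a design \cite{W75}.

\begin{lemma}\label{odd}
There is a $k$-splitting of weight $w=t^2$ with $k$ odd.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime and $\eta$ the quadratic character of $\F_p$. Let $x,y$ run over representatives of the one-dimensional subspaces of $\F_p^3$. The classical matrix $(\eta(x\cdot y))$ is a weighing matrix of weight $p^2$, because $\sum_{y\in\F_p^3}\eta(x\cdot y)\eta(x'\cdot y)=0$ for linearly independent $x,x'$. Its order $p^2+p+1$ is odd. Kronecker products of such matrices give a weighing matrix $W$ of weight $w$ and odd order $v$. Index it by $\Z_v$.

Let $A$ be the group of all functions $\Z_v\to\Z_w$. For each $x\in\Z_v$ choose $a_x\in A$ that maps the support of row $x$ of $W$ bijectively onto $\Z_w$. For $c\in\Z_v$ and $g\in A$ with $g(0)=0$, define a matrix $W_{c,g}$ on $\Z_v\times A$. Its entry at $((x,\rho),(y,\sigma))$ is $W(x,y+c)$ if
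\begin{equation}\label{lift}
\rho(z)+a_x(z+c)=\sigma(z)-g(z-y)\qquad\text{for all }z\in\Z_v,
\end{equation}
and is $0$ otherwise. The left side of \eqref{lift} depends only on the row and the right side only on the column. Relabelling rows and columns accordingly turns $W_{c,g}$ into $W\otimes I$. So $W_{c,g}$ is a weighing matrix of weight $w$.

Fix a position. Taking $z=y$ in \eqref{lift} gives $a_x(y+c)=\sigma(y)-\rho(y)$. Exactly one $c$ satisfies both this equation and $W(x,y+c)\ne0$. For that $c$, equation \eqref{lift} has exactly one solution $g$, and it has $g(0)=0$. So the $W_{c,g}$ form a splitting with $k=vw^{v-1}$ members, an odd number.
\end{proof}

\begin{lemma}\label{U}
There is a symmetric weighing matrix $U$ of weight $t^2$ and order $2t^3$ with the following properties. Its index set is partitioned into $t$-sets $C$ with $U=1$ on $C\times C$. The graph with adjacency matrix $J-|U|$ is an edge-disjoint union of perfect matchings.
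\end{lemma}

\begin{proof}
For an odd prime $p$ define symmetric matrices on $\F_p^2$ by
\[
D_p\big((x,y),(x',y')\big)=\delta_{x,x'},\qquad
F_p\big((x,y),(x',y')\big)=\eta(xx'+y+y').
\]
Clearly $D_pF_p=F_pD_p=0$ and $D_p^2=pD_p$. The identity $\sum_b\eta(b+c)\eta(b+c')=p\delta_{c,c'}-1$ gives $F_p^2=p^2I-pD_p$. Hence $D_p^2+F_p^2=p^2I$.

Write $t=p_1\cdots p_r$, with repetitions allowed. For $S\subseteq\{1,\dots,r\}$ let $N_S$ be the Kronecker product whose $i$th factor is $F_{p_i}$ if $i\in S$ and $D_{p_i}$ otherwise. These symmetric matrices have order $t^2$ and satisfy
\[
N_SN_{S'}=0\quad(S\ne S'),\qquad \sum_SN_S^2=t^2I .
\]
Each $|N_S|$ has constant row sums. In a suitable ordering, $N_\emptyset$ is block diagonal with blocks $J_t$.

Partition the complete graph on $2t$ vertices into $2t-1$ perfect matchings, viewed as permutation matrices. Since $2t-1\ge2^r$, we can choose distinct matchings $Q_S$ for the nonempty sets $S$, and one further matching $Q$. Put
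\[
U=I\otimes N_\emptyset+\sum_{S\ne\emptyset}Q_S\otimes N_S .
\]
This is a symmetric $(0,\pm1)$-matrix with $U^2=t^2I$. Its first term provides the $t$-sets.

The graph $J-N_\emptyset$ is regular of degree $\Delta=t^2-t$. By Vizing's theorem it has a proper edge colouring with $\Delta+1$ colours, and each vertex misses exactly one colour. Use this colouring on each of the $2t$ copies in $I\otimes(J-N_\emptyset)$. Give each edge of $Q\otimes I$ the colour missing at both of its ends. This partitions $I\otimes(J-N_\emptyset)+Q\otimes I$ into perfect matchings.

The rest of $J-|U|$ is a sum of graphs $Q'\otimes N$, where $Q'$ is one of the $2t-1$ matchings and $N$ is $J-|N_S|$, $J-I$ or $J$. Each of these graphs is regular and bipartite, so K\"onig's theorem partitions it into perfect matchings.
\end{proof}

\begin{prop}\label{seed2}
There is an odd $k_2$ for which both a $k_2$-splitting of weight $t^2$ and a Bush $(2k_2,t)$-splitting exist.
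\end{prop}

\begin{proof}
Let $W_1,\dots,W_k$ be as in Lemma~\ref{odd}, let $U$ be as in Lemma~\ref{U}, and put $k_2=t^3k$. A $k_2$-splitting exists by Lemma~\ref{multiple}. For the Bush splitting, take the following symmetric weighing matrices of weight $w$ and order $2t^3\cdot kw$.
\begin{itemize}
\item Take the $kw$ matrices $U\otimes P_c$, $c\in\Z_{kw}$. Their absolute values sum to $|U|\otimes J$.
\item For each of the $2t^3-w$ perfect matchings in the decomposition of $J-|U|$, and each $j$, take the block matrix with $W_j$ in block $(x,y)$ and $W_j\T$ in block $(y,x)$ for every edge $\{x<y\}$ of the matching. Their absolute values sum to $(J-|U|)\otimes J$.
\end{itemize}
There are $kw+(2t^3-w)k=2k_2$ matrices in all. The cells are the sets $C\times\{z\}$ with $C$ as in Lemma~\ref{U} and $z\in\Z_{kw}$.
\end{proof}

\section{All sufficiently large even sizes}\label{sec:large}

We use two theorems of Wilson.

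\begin{thm}[{\cite[Theorem~3]{W72}}]\label{cyc}
Fix positive integers $e$ and $r$, and let $q\equiv1\pmod e$ be a sufficiently large prime. For $1\le i<j\le r$ prescribe a coset $C_{ij}$ of the subgroup of index $e$ in $\F_q^*$. Then there are $a_1,\dots,a_r\in\F_q$ with $a_j-a_i\in C_{ij}$ for all $i<j$.
\end{thm}

\begin{thm}[\cite{W75}]\label{PBD}
Let $\mathcal K$ be a nonempty set of integers greater than $1$. Put $\alpha=\gcd\{q-1:q\in\mathcal K\}$ and $\beta=\gcd\{q(q-1):q\in\mathcal K\}$. For all sufficiently large $v$ with $\alpha\mid v-1$ and $\beta\mid v(v-1)$, a $v$-set has a family of subsets (blocks), with sizes in $\mathcal K$, such that any two distinct points lie in exactly one block.
\end{thm}

We combine our splittings by a method from the theory of resolvable designs \cite{RW}. Fix a set $\Omega$ of size $w$. A \emph{frame} on a finite set $B$ is a family $(A_u)_{u\in B}$ of symmetric matrices indexed by $B\times\Omega$ such that
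\begin{itemize}
\item $A_u$ is zero in the rows and columns $\{u\}\times\Omega$, and is a weighing matrix of weight $w$ on $(B\setminus\{u\})\times\Omega$;
\item $\sum_u|A_u|=(J-I)\otimes J_w$.
\end{itemize}

\begin{lemma}\label{frame}
If a $k$-splitting of weight $w$ exists, then there is a frame on $\F_q$ for every sufficiently large prime $q\equiv1+2k^2\pmod{4k^2}$.
\end{lemma}

\begin{proof}
Let $N$ be the subgroup of index $2k^2$ in $\F_q^*$. It has odd order, so $-1\notin N$, and its cosets fall into $k^2$ pairs $\{aN,-aN\}$. By Theorem~\ref{cyc} with $r=3k$, there are disjoint $k$-sets $S,X,Y\subset\F_q$ such that each of the lists
\[
\big(\pm(x-y):x\in X,\ y\in Y\big),\qquad\big(z-s:s\in S,\ z\in X\cup Y\big)
\]
represents every coset of $N$ exactly once. (The two lists involve different pairs of points, so the prescriptions do not conflict.)

Let $\mathcal G$ be the group of maps $z\mapsto az+b$ with $a\in N$ and $b\in\F_q$. It acts regularly on the ordered pairs whose difference lies in a given coset of $N$. Hence every ordered pair of distinct elements of $\F_q$
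\begin{enumerate}
\item has exactly one expression as $(gx,gy)$ or $(gy,gx)$ with $g\in\mathcal G$, $x\in X$, $y\in Y$;
\item has exactly one expression as $(gs,gz)$ with $g\in\mathcal G$, $s\in S$, $z\in X\cup Y$.
\end{enumerate}

Write the given splitting as $(W_s)_{s\in S}$, with rows $X\times\Omega$ and columns $Y\times\Omega$. For every $g\in\mathcal G$ and $s\in S$, insert $W_s$ into $A_{gs}$ in rows $gX\times\Omega$ and columns $gY\times\Omega$, and insert $W_s\T$ in the transposed position.

By (2), for fixed $u$ the sets $g(X\cup Y)$, taken over the pairs $(g,s)$ with $gs=u$, partition $\F_q\setminus\{u\}$. So on $(\F_q\setminus\{u\})\times\Omega$ the matrix $A_u$ is a direct sum of symmetric weighing matrices of weight $w$. For fixed $g$, the supports of the inserted copies of the $W_s$ partition $(gX\times\Omega)\times(gY\times\Omega)$. So (1) gives $\sum_u|A_u|=(J-I)\otimes J_w$.
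\end{proof}

\begin{thm}\label{large}
For every odd $t$, a Bush $(k,t)$-splitting exists for all sufficiently large even $k$.
\end{thm}

\begin{proof}
The case $t=1$ is in Lemma~\ref{multiple}, so let $t>1$. Take $k_1$, a power of $2$, from Proposition~\ref{seed1}. Take $k_2$, which is odd, from Proposition~\ref{seed2}. For $i=1,2$ there exist both a $k_i$-splitting of weight $w$ and a Bush $(2k_i,t)$-splitting; for $i=1$ this uses Lemma~\ref{multiple}.

Let $\mathcal K$ be the set of odd primes $q$ for which both a frame on $q$ points and a Bush $(q-1,t)$-splitting exist. By Lemmas~\ref{frame} and~\ref{multiple}, $\mathcal K$ contains all sufficiently large primes
\[
q\equiv1+2k_i^2\pmod{4k_i^2},\qquad i=1\text{ or }2 .
\]
We apply Dirichlet's theorem twice. Taking $i=2$ shows that $\mathcal K$ contains a prime $q\equiv3\pmod4$. Taking $i=1$ shows that for every odd prime $\ell$ it contains a prime $q\equiv2\pmod\ell$, and then $\ell\nmid q(q-1)$. Therefore $\alpha=\beta=2$ in Theorem~\ref{PBD}.

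Let $k$ be even and sufficiently large, and let $V$ be a $k$-set. Take a family of blocks on $V\cup\{\infty\}$ as in Theorem~\ref{PBD}. The blocks through $\infty$, with $\infty$ deleted, partition $V$; call these parts \emph{groups}. For each group $G$, put a Bush $(|G|,t)$-splitting on $G\times\Omega$, and label its $|G|$ matrices by the points of $G$. On each block not containing $\infty$, put a frame.

For $u\in V$ let $W_u$ be the sum of all the matrices labelled $u$, each extended by zeros to $V\times\Omega$. The group containing $u$, together with the sets $B\setminus\{u\}$ for the blocks $B$ containing $u$ but not $\infty$, partitions $V$. Hence $W_u$ is a symmetric weighing matrix of weight $w$.

A position $((x,\omega),(y,\omega'))$ with $x,y$ in the same group is covered exactly once, by the splitting on that group. Any other position is covered exactly once, by the frame on the block through $x$ and $y$. So $\sum_u|W_u|=J$. The cells of the splittings on the groups serve as cells for $(W_u)_{u\in V}$.
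\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $t=2^it'$ and $m=2^jm'$ with $t'$ and $m'$ odd. By Theorem~\ref{large}, choose $h_0(t)\ge2$ so that a Bush $(k,t')$-splitting exists for every even $k\ge h_0(t)$. By Lemma~\ref{multiple} we may take $h_0(1)=2$.

Let $h\ge h_0(t)$ be a Hadamard order. Then $h'=2^{i+2j}h$ is an even Hadamard order with $h'\ge h_0(t)$, so a Bush $(h',t')$-splitting exists. Proposition~\ref{square} gives a Bush $(h',t'm'^2)$-splitting. Proposition~\ref{toHad} then gives a symmetric Bush-type Hadamard matrix of order $(h't'm'^2)^2=(htm^2)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), take $t=1$ and $h=2a$. The range $a<1198$ comes from \cite{EKLO}.

For (ii), let $m=u^2m'$. By Theorem~\ref{main} with $h=2$ and $t=1$, the number $4u^4$ is a Hadamard order. If $4u^4\ge h_0(a/2)$, apply the theorem with $h=4u^4$, $t=a/2$, and $m'$ in place of $m$.

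For (iii), we use the theorem of Xia and Liu \cite{XL} that $4p^2$ is a Hadamard order for every prime $p\equiv1\pmod4$. Suppose $m=pm'$ for such a prime with $4p^2\ge h_0(a/2)$. Apply Theorem~\ref{main} with $h=4p^2$, $t=a/2$, and $m'$ in place of $m$. The sum of the reciprocals of these primes diverges, so the integers divisible by none of them have density zero.
\end{proof}

We close by showing that some threshold in Theorem~\ref{large} is necessary. This also shows that Proposition~\ref{toHad} cannot produce any $n\equiv3\pmod4$, since odd $n$ forces $h=2$.

\begin{prop}
If $t\equiv3\pmod4$, there is no Bush $(2,t)$-splitting.
\end{prop}

\begin{proof}
Let $U,V$ form a Bush $(2,t)$-splitting with $t$ odd. Let $C$ be a cell, say with $U=1$ on $C\times C$, and let $c$ be its characteristic vector. The norm argument in Proposition~\ref{toHad} gives $Uc=tc$. So each row of $U$ outside $C$ has an even number of nonzero entries in the columns $C$, and the same row of $V$ has an odd number. Thus $Vc$ vanishes on $C$ and has $2t^2-t$ odd entries elsewhere. Hence
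\[
t^3=\|Vc\|^2\equiv2t^2-t\pmod8,
\]
which forces $t\equiv1\pmod4$.
\end{proof}

Whether $\B$ contains an odd nonsquare remains open.

\end{document}
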